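# Exact linear extinction law in a lattice model of angiogenic tumor growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the tumor model of Ferreira, Lipowska and Lipowski, for which simulations suggested a new critical behaviour with $\beta=1$. In the thermodynamic limit it is exactly a short-range model whose nutrient supply is divided by $1+\Delta x$, where $x$ is the tumor density and $\Delta$ the angiogenic bias. For every $\Delta>0$ and every dimension we prove that the steady-state density is at most linear in the distance from the critical point. We prove $\beta=1$ for $\Delta=\infty$, and for every $\Delta>0$ if tumor-free sites do not store nutrients. For the unmodified model we prove the linear law as $\Delta\to\infty$; at fixed $\Delta$ it follows if the short-range model has $\beta\le1$. Assuming directed-percolation scaling for that model, we derive the remaining exponents, which agree with the published estimates.

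---

A solid tumor can grow only as fast as it is fed. Once diffusion no longer meets its needs, it induces new blood vessels and diverts part of the host's supply to itself. Models of this process, called angiogenesis, range from continuum equations to stochastic rules for single cells [1]. In lattice models the tumor-free state is absorbing, so starvation is a nonequilibrium phase transition. According to Janssen and Grassberger, such a transition should generically belong to the directed percolation (DP) class [2,3].

Ferreira, Lipowska and Lipowski [4] found an apparent exception. When nutrients go preferentially to tumor sites, their simulations give the order-parameter exponent $\beta=1.0(1)$ even in one dimension. Larger simulations by Lipowski, Ferreira and Wendykier [5] showed that the decay exponent $\alpha$ (called $\delta$ in [4]) and the exponents $z$ and $\nu_\perp$ also change. In contrast, $\nu_\parallel$ and the spreading exponents keep their DP values. These authors suspected the nonlocal selection of the supplied site. They left open whether $\beta=1$ is exact, and why only some exponents change. We know of no later derivation.

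Global constraints are known to renormalize equilibrium exponents [6]. Feedback of the order parameter on the control parameter is also familiar from self-organized criticality [7] and percolation [8]. In the present Letter we show that such a feedback governs the tumor model, and we use it to prove the linear law in the cases listed in the abstract. The main technical step is a sharp-threshold result for a relative of the two-stage contact process [9]. It uses the decision-tree method [10,11], which has been applied to two-state monotone dynamics [12], and a comparison of pivotal events in the spirit of [13]. Sharpness is also known for additive systems [14], but our process is neither two-state nor additive.

In the model of [4], each of the $N$ sites of a periodic $d$-dimensional lattice is empty ($E$), or holds a stored nutrient ($S$), a hungry cell ($H$) or a fed cell ($F$). Sites in states $E$ and $S$ are called *vacant*. With probability $p$, a step offers a nutrient to a site drawn with weight $1+\Delta$ if it holds a cell and weight $1$ otherwise. The offer turns $E$ into $S$ and $H$ into $F$. With probability $1-p$, a uniformly drawn site is updated. A hungry cell then dies. A fed cell becomes hungry and places an offspring on a uniformly chosen vacant neighbour, if there is one. An offspring placed on $E$ is hungry. One placed on $S$ is fed, and we call such a birth a *boost*.

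We use continuous time, with each site updated at rate 1, and put $\lambda=p/(1-p)$. At tumor density $x$ the weights add up to $N(1+\Delta x)$. The rates of $E\to S$ and $H\to F$ are therefore

$$a=\frac{\lambda}{1+\Delta x},\qquad b=\frac{(1+\Delta)\lambda}{1+\Delta x}.\tag{1}$$

This denominator already appears in the mean-field equations of [5]. For $\Delta=\infty$, a limit proposed for study in [4], we have $a=0$ and $b=\lambda/x$. We also consider the model *without storage*, in which healthy tissue uses up whatever it receives. There $a=0$ and $b$ is given by (1).

To analyse these models, we compare them with the *short-range model* on $\mathbb Z^d$, in which $a$ and $b$ are prescribed. It is built from independent Poisson marks at each site:

- storage marks ($E\to S$), at rate $a$;
- feeding marks ($H\to F$), at rate $b$;
- update marks, at rate 1, each carrying a random ranking of the neighbours. An offspring goes to the highest-ranked vacant one.

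Only update marks transmit information, each over a distance of at most 2. Counting chains of them gives the light-cone bound

$$P(\text{site }v\text{ can influence site }y\text{ within time }u)\le e^{Cu-|v-y|}.\tag{2}$$

Throughout, $c$, $C$ and $\gamma$ are positive constants that may change from line to line.

**Proposition.** *Suppose that, as $N\to\infty$, the spatial averages of local observables in the initial configuration converge to those of a translation-invariant law (of positive density if $\Delta=\infty$). There is a unique continuous function $x(t)$ such that the short-range model, started from this law and driven by the rates (1) with $x=x(t)$, has density $x(t)$. The tumor density of the finite system converges to $x(t)$ in mean.*

*Proof.* Couple two systems whose rates (1) are evaluated at $X(t)$ and $X'(t)$, using the same updates and maximally coupled nutrient marks. Let $D$ be the expected fraction of sites at which they differ. Differences spread at a bounded rate and the rates are Lipschitz in $x$, so

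$$\dot D\le CD+C\langle|X-X'|\rangle .$$

For deterministic $X$ and $X'$, Picard iteration then gives existence and uniqueness of $x(t)$.

Next let $X$ be the density of the finite system and $X'=x(t)$. By (2), the density of the finite system driven by $x(t)$ converges to $x(t)$ in mean square. Hence $\langle|X-x|\rangle\le D+o(1)$, and Gronwall's inequality gives $D\to0$. For $\Delta=\infty$, the cells not yet updated have limiting density $x(0)e^{-t}$, so the singularity of $\lambda/x$ can be cut off. ∎

A *steady state* is accordingly a translation-invariant stationary law of the short-range model whose density satisfies (1). Let $\theta(a,b)$ be the largest density of such stationary laws at given rates. Every smaller density is obtained by mixing with the tumor-free state, that is, by leaving a macroscopic region without cells. Thus $x$ is a steady-state density exactly when

$$x\le\theta\big(a(x),b(x)\big).\tag{3}$$

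The order parameter $x_*(\lambda)$ is the supremum of these densities. Where $\theta$ is continuous, it satisfies (3) with equality and no mixing is involved. We write

$$\lambda_c=\inf\{\lambda:x_*>0\},\qquad \mu=\lambda/\lambda_c-1,\qquad b_c=\inf\{b:\theta(0,b)>0\}.$$

Our rigorous results hold in every dimension unless stated otherwise.

**Theorem 1.** *For the original model with $0<\Delta<\infty$,*

$$\frac1{12d+1}\le(1+\Delta)\lambda_c\le b_c<\infty,\qquad x_*\le\frac{\mu}{\Delta}\quad(\mu\ge0).\tag{4}$$

*Suppose moreover that $\theta(a,(1+\Delta)a)\ge c(a-\lambda_c)^{\beta_0}$ for $a$ slightly above $\lambda_c$, with $0<\beta_0\le1$. Then $\beta=1$. If $\beta_0<1$, then $x_*=\mu/\Delta-O(\mu^{1/\beta_0})$.*

**Theorem 2.** *For the original model with $\Delta=\infty$, we have $\lambda_c=0$ and $x_*=\lambda/b_c-O(\lambda^2)$. For the model without storage and any $0<\Delta<\infty$, we have $\lambda_c=b_c/(1+\Delta)$ and, for small $\mu>0$,*

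$$\frac{\mu}{\Delta+C}\le x_*\le\frac\mu\Delta ,$$

*where $C$ depends only on $d$. In both cases $\beta=1$.*

**Theorem 3.** *In the original model with $d=1$, $\Delta\lambda_c\to b_c$ as $\Delta\to\infty$. As $\lambda\to0$ and $\Delta\to\infty$ jointly,*

$$x_*=\Big(\frac{\lambda}{b_c}-\frac1\Delta\Big)_++o(\lambda).\tag{5}$$

*In particular, $\Delta x_*\to\mu$ for every fixed $\mu>0$. For $d\ge2$, Eq. (5) holds provided that also $\lambda\Delta\to\infty$.*

The bound (4) excludes every exponent $\beta<1$ with no assumption, and with it the DP values for $d\le3$. It also confirms the suggestion of [4] that $p_c$ vanishes at large bias, and shows that it does so as $1/\Delta$.

First, we collect some properties of the short-range model. Let $\rho_t$ be its density at time $t$ when $a=0$ and all sites start in $F$.

**Lemma 1.** *(i) $\theta(a,b)\ge\theta(0,b)=\lim_{t}\rho_t$, and $\rho_t$ is nonincreasing in $t$ and nondecreasing in $b$. (ii) $b_c<\infty$. (iii) If $a\le b$ and $\theta(a,b)>0$, then $b\ge1/(12d+1)$.*

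*Proof.* (i) Give $E$ and $S$ level 0, $H$ level 1 and $F$ level 2. Let $\sigma$ contain no $S$ and ignore storage marks. Let $\sigma'$ start with levels at least as high and use the same marks, possibly with additional nutrient marks.

This order is preserved. The only nontrivial case is a birth on a site $y$ in $\sigma$. The parent is fed in $\sigma'$ too, and all neighbours ranked above $y$ are occupied in both configurations. So in $\sigma'$ the site $y$ is already occupied or receives the offspring.

The monotonicity of $\rho_t$ follows. Taking a limit of time averages from the all-$F$ state gives $\theta(a,b)\ge\lim\rho_t$. A stationary law with $a=0$ has no boosts, because $S$ is not replenished, so its density is at most $\lim\rho_t$.

(ii) Divide time into intervals of length $T$, and consider adjacent sites $v,v'$ along one axis. Call an interval good for $v$ if two conditions hold in it. First, some update at $v$ ranks $v'$ first. Second, both sites receive feeding marks before the first update at either site, and between any two consecutive such updates.

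If $v$ is occupied at the start of a good interval, both sites are occupied at its end. These events are 1-dependent, and their probability is close to 1 if $T$, and then $b$, are large. Comparison with oriented percolation [15] gives $\lim\rho_t>0$.

(iii) We may assume $b\le1$. In a stationary law with cells, let $h$ and $\varphi$ be the densities of $H$ and $F$. Let $j$ and $j'$ be the rates per site of births on $S$ and on $E$. Stationarity and the birth rule give

$$\varphi=bh+j,\qquad j+j'=h\le\varphi .$$

Hence $h>0$, $j'\le bh$ and $j\ge(1-b)h$.

After a boost, the parent dies before it is fed and before its child is updated with probability $1/(2+b)\ge1/3$. With probability at least $1/(4d)$, the child is then updated before a nutrient reaches the emptied site, and ranks that site first. On these events the next birth on that site is a birth on $E$. Different boosts give different births, so $j'\ge j/(12d)$. Therefore $12d\,b\ge1-b$. ∎

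*Proof of Theorem 1.* Let $a_c=\inf\{a:\theta(a,(1+\Delta)a)>0\}$. A steady state with $x>0$ has

$$\lambda=a(1+\Delta x)\ge a_c(1+\Delta x).\tag{6}$$

Conversely, if $\theta(a,(1+\Delta)a)>0$, then (3) gives steady states with small $x>0$ at values of $\lambda$ arbitrarily close to $a$. Hence $\lambda_c=a_c$, and (4) follows from (6) and Lemma 1.

Under the additional hypothesis, the choice $a=a_c+(x/c)^{1/\beta_0}$ satisfies (3) for small $x$. It gives a steady state of density $x$ at $\mu=\Delta x+O(x^{1/\beta_0})$, and every small $\mu>0$ is reached in this way. ∎

For $a=0$, the hypothesis of Theorem 1 can be proved with $\beta_0=1$.

**Lemma 2.** *There are $K,x_0>0$ such that $\theta(0,b_c+Kx)\ge x$ for $0<x\le x_0$. For $b<b_c$, we have $\rho_t\le Ce^{-\gamma t}$.*

*Proof.* Allow a general update rate $r$, so that $\lim\rho_t=\theta(0,b/r)$, and keep $(b,r)$ near $(b_c,1)$. We work on a large torus, with constants independent of its size. Fix an integer $n\ge1$. Let $\chi$ indicate that the origin is occupied at time $n$, and let $V_s(\sigma)$ be the probability of this event given the configuration $\sigma$ at time $s$. By Lemma 1, $V_s$ is nondecreasing.

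Let $I$ be the expected increase of $\chi$ when a feeding mark is added at $(y,s)$, summed over $y$ and integrated over $s\in[0,n]$. Define $Q_+$ and $Q_-$ in the same way from the positive and negative parts of the change caused by an added update mark. Russo's formula for Poisson processes [16] gives

$$\partial_b\rho_n=I,\qquad \partial_r\rho_n=Q_+-Q_- .$$

Updates can help or harm the tumor. The key estimate is

$$Q_+\le CI+\tfrac12Q_- .\tag{7}$$

An added update can raise $\chi$ only by producing an offspring. We split $Q_+$ at a small fixed time $\tau$.

*Times $s\le\tau$.* A site has $2d$ possible parents, so this part of $Q_+$ is at most

$$2d\sum_v\int_0^\tau ds\,\big\langle \mathbf 1_{\{v\text{ vacant}\}}\,[V_s(\sigma_s^{v\to H})-V_s(\sigma_s)]\big\rangle .$$

A vacant site $v$ was emptied by an earlier update. Marks falling on vacant sites do not affect the trajectory, so they remain Poisson when we condition on it. With conditional probability at least $e^{-r\tau}$, no update has hit $v$ since the fatal one. Deleting the fatal mark then gives, at time $s$, a configuration at least as high as $\sigma_s^{v\to H}$.

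By Mecke's formula [16], the expected number of update marks whose deletion raises $\chi$ is $rQ_-$. This part is therefore at most $2dr\tau e^{r\tau}Q_-$. We choose $\tau$ to make it at most $Q_-/2$.

*Times $s>\tau$.* Let $\psi_y\ge0$ be the difference in $V_s$ between updating a fed cell at $y$ and updating a hungry one, averaged over the ranking. It depends only on the sites other than $y$. The integrand of $Q_+$ at $(y,s)$ is at most $\langle\mathbf 1_F\psi_y\rangle$, where $\mathbf 1_F$ refers to the state of $y$ at time $s$.

Let the age $w$ be the time since the last birth or update at $y$, or since time 0 if there was none. If an update finds a hungry cell, a feeding mark added anywhere in the preceding interval of length $w$ saves it. These intervals are disjoint, so Mecke's formula gives

$$I\ge r\sum_y\int_0^n ds\,\langle w\mathbf 1_H\psi_y\rangle .$$

It remains to show that $\langle\mathbf 1_F\psi_y\rangle\le C\langle w\mathbf 1_H\psi_y\rangle$.

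Consider first cells with $w\le\tau$. Such a cell was hungry at age zero, and the feeding marks it has received since have affected no other site. Given the other marks and the past up to age zero, it is hungry with probability $e^{-bw}$. It is fed with probability $1-e^{-bw}\le be^{b\tau}\,we^{-bw}$, which is the required bound.

For $w>\tau$, let $\zeta$ be the process that ignores all marks at $y$ after time $s-\tau$. The contribution of these cells is at most

$$J=\big\langle\mathbf 1_{\{y\text{ occupied at }s-\tau\}}\,\psi_y(\zeta_s)\big\rangle .$$

Independently of $\zeta$, with probability at least $c$, the only marks at $y$ in $[s-\tau,s]$ are a feeding mark in the first third and an update in the second third. If $y$ was occupied at time $s-\tau$, it is then hungry at time $s$, with age at least $\tau/3$.

Away from $y$, this update leaves the true process equal to $\zeta$ plus at most one extra hungry cell. Until that cell is fed, the discrepancy keeps this form. Indeed, if a birth in $\zeta$ lands on the extra cell, the true process uses the next vacant site in the ranking, and so the extra cell moves or disappears.

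The extra cell always sits on a site that is vacant in $\zeta$. We may therefore give it its own feeding and update clocks, independent of $\zeta$. With probability at least $c$, it dies unfed within time $\tau/3$. Then $\sigma_s=\zeta_s$ away from $y$. Thus $\langle w\mathbf 1_H\psi_y\rangle\ge cJ$, which completes the proof of (7).

Now vary $b$ along the line $r=1-\kappa(b-b_c)$, where $\kappa=1/(2C)$ with $C$ from (7). Then

$$\frac{d\rho_n}{db}=I+\kappa(Q_--Q_+)\ge\tfrac12 (I+\kappa Q_-)\ge c\,(I+Q_++Q_-).\tag{8}$$

We apply the OSSS inequality [10]. It states that if an adaptive algorithm computes $\chi\in\{0,1\}$ from independent variables, then $\operatorname{Var}\chi\le\sum_i\pi_i\,\mathrm{Inf}_i$. Here $\pi_i$ is the probability that variable $i$ is read, and $\mathrm{Inf}_i$ is the probability that resampling it changes $\chi$.

Our variables are the marks in the blocks $\{y\}\times[m,m+1)$. The Poisson Poincaré inequality [16], applied in each block, gives

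$$\sum_i\mathrm{Inf}_i\le2\,[bI+r(Q_++Q_-)].$$

As in [12], the algorithm draws $k$ uniformly from $\{0,\dots,n-1\}$ and runs the process from the all-$F$ state at time $k$. It reads a block only when the site is occupied during that block. If the origin is vacant at time $n$, then $\chi=0$ by monotonicity. Otherwise the algorithm reads everything.

In this run a site is occupied during $[m,m+1)$ with probability at most $(1+r)\rho_{m-k}$. Hence $\pi_i\le(2+r)\Sigma_n/n$, where $\Sigma_n=\sum_{m<n}\rho_m$. Since $1-\rho_n\ge1-\rho_1\ge c$, Eq. (8) yields

$$\frac{d\rho_n}{db}\ge c\,\frac{n}{\Sigma_n}\,\rho_n .\tag{9}$$

By (2), $\rho_n$ and its derivative converge as the torus grows, so (9) holds on $\mathbb Z^d$.

Lemma 3.1 of [11] applies to any convergent, bounded sequence of nondecreasing differentiable functions satisfying (9) on an interval. It gives a point $b_1$ such that the sequence decays exponentially in $n$ for $b<b_1$, while its limit is at least $c(b-b_1)$ for $b>b_1$. Our limit vanishes below $b_c$ and is positive above it, so $b_1=b_c$. Along the chosen line, $b/r-b_c$ is comparable to $b-b_c$. Both claims follow, the second extending to all $b<b_c$ by monotonicity. ∎

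*Proof of Theorem 2.* A steady state with $x>0$ needs $b\ge b_c$. By (1) this gives $x\le\mu/\Delta$ with $\lambda_c=b_c/(1+\Delta)$, and $x\le\lambda/b_c$ for $\Delta=\infty$. Conversely, by Lemma 2 and (3), a density $x\le x_0$ is realized when

$$(1+\Delta)\lambda=(1+\Delta x)(b_c+Kx),\tag{10}$$

or, for $\Delta=\infty$, when $\lambda=x(b_c+Kx)$. Solving for $x$ gives the lower bounds. ∎

Next, we restore the storage of nutrients. It destroys monotonicity, since a cell that arrives early uses up a nutrient that could have boosted a later one. We therefore bound the effect of boosts directly. Fix $b_1<b_c$. Constants below are uniform in $b\le b_1$.

**Lemma 3.** *For $b\le b_1$, we have $\theta(a,b)\le Ca$. If $d=1$, then $\theta(a,b)=0$ for all $b\le b_1$ once $a$ is small enough.*

*Proof.* Now let $V_s(\sigma)$ be the probability that site $y$ is occupied at time $t$, for the process with $a=0$ started at time $s$ from $\sigma$ with its $S$ sites emptied. Along the true process, $V_s(\sigma_s)$ is a martingale except that each boost replaces a newborn $H$ by $F$.

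For a boost at $(v,s)$, this replacement raises $V_s$ by at most $\min\{\rho_{t-s},\,e^{C(t-s)-|v-y|}\}$. Using Lemma 2 and a weighted geometric mean of the two bounds, we get

$$P(y\text{ occupied at }t)\le V_0(\sigma_0)+C\Big\langle\sum_{\text{boosts }(v,s),\,s\le t}e^{-\gamma(t-s+|v-y|)}\Big\rangle,\tag{11}$$

where $V_0\le\rho_t$. In a stationary law the boost rate $j$ equals the rate of $E\to S$, so $j\le a$. Letting $t\to\infty$ gives

$$x\le Cj\le Ca.\tag{12}$$

For $d=1$, we first show that stored nutrients cannot sustain a moving front. Take $a=0$ and any configuration whose rightmost cell is at the origin. Let $M_t$ be the position of the rightmost cell and $R_t=\max_{s\le t}M_s$. The position $M$ moves right in unit steps, at rate at most 1. We claim that

$$\langle R_t\rangle/t\to0\quad\text{uniformly in the initial configuration.}\tag{13}$$

Any $m$ isolated cells can be removed by at most $5m$ prescribed updates. First update the hungry cells. Then update a fed cell. If it has no offspring or a hungry one, update the resulting hungry cells. If the offspring is fed, update the parent, let the offspring breed back onto the emptied site, and update both. Repeat this for each fed cell. At most $m+1$ cells are ever present, so the whole sequence occurs within unit time with probability at least some $c_m>0$.

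Fix a large $\ell$ and put $u=\sqrt\ell$. Whenever $M=R\ge4\ell$ and no trial is running, start a *trial* of duration $u+1$. Let $R'$ be the value of $R$ at its start. The sites $1,\dots,R'$ have all been visited and contain no $S$. Boosts during the trial therefore occur either at the front, at total rate at most 1, or at sites $\le0$, at most once per site.

Apply (11) over the first $u$ time units, and note that $\ell\rho_u\to0$. The expected number of cells in $[R'-3\ell,R'-\ell]$ tends to zero as $\ell\to\infty$. The expected number to the right of this window stays bounded. Indeed, the first term of (11) contributes at most $2\ell\rho_u+o(1)$, since $M$ moves at rate at most 1, and front boosts contribute at most $C\int_0^ue^{-\gamma s}ds$.

So, for some $m$ independent of $\ell$, with probability at least $1/2$ the window is vacant and at most $m$ cells lie to its right. These are removed in the last time unit with probability at least $c_m$. The probability that the other cells advance by $\ell$ meanwhile tends to zero. Thus each trial ends with $M\le R-\ell$ with conditional probability at least some $c$ independent of $\ell$.

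After such a success, $M$ needs $\ell$ steps to the right before the next trial can start. The expected number of trials started by time $t$ is hence at most $(t/\ell+1)/c$. Beyond $4\ell$, the record $R$ moves only during trials, so

$$\langle R_t\rangle\le4\ell+(\sqrt\ell+1)(t/\ell+1)/c .$$

Letting $t\to\infty$ and then $\ell\to\infty$ proves (13).

Now take a stationary law with small $a>0$. Assign each boost in $[0,t]$ to a cell present at time 0, as follows. If the time-0 ancestor of the newborn lies at or to the left of the boosted site, choose the nearest initial cell at or to the left of that site. Otherwise choose the nearest one to the right. By translation invariance, $tj$ equals $x$ times the mean number of boosts assigned to a cell.

Consider the boosts of the first kind assigned to a cell at the origin. If $a=0$, they occur at distinct sites between the origin and the next initial cell. Each such site has been vacant since time 0, and has shielded its left side from its right side. The same boosts therefore occur if all initial cells to the right of the origin are removed, and their number is at most $R_t$.

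For $a>0$ and fixed $t$, their number is bounded by the number of update marks in the light cone of the origin, which has a finite second moment. By (2), the probability that any storage mark can influence them tends to zero with $a$, uniformly in the initial configuration. Boosts of the second kind are treated by reflection. Hence

$$j\le\frac{2x}{t}\Big[\sup\langle R_t\rangle+o(1)\Big]\qquad(a\to0).$$

By (13), we can choose $t$, and then $a$, so that (12) gives $x\le x/2$. Thus $x=0$. ∎

*Proof of Theorem 3.* If $(1+\Delta)\lambda\le b_c$, the lower bound in (5) is trivial. Otherwise, by Lemma 1(i), the solution of (10) is a steady-state density of the original model too. It is $O(\lambda)$, and hence equals $\lambda/b_c-1/\Delta+o(\lambda)$.

For the upper bound, fix $b_1<b_c$ and take a steady state with $x>0$. If $b>b_1$, then (1) gives

$$x\le\frac{\lambda(1+1/\Delta)}{b_1}-\frac1\Delta .$$

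If $b\le b_1$, then $a\le b_c/\Delta$. By Lemma 3, this case is impossible for $d=1$ and large $\Delta$. In any dimension it gives $x\le C/\Delta$, which is $o(\lambda)$ when $\lambda\Delta\to\infty$. Letting $b_1\to b_c$ proves (5). For $d=1$ and large $\Delta$ we also obtain $(1+\Delta)\lambda_c\ge b_1$, which together with (4) gives $\Delta\lambda_c\to b_c$. ∎

We now turn to the other exponents at fixed $\Delta$. What follows is a scaling derivation, not a theorem. We assume that the short-range model obeys standard DP scaling in $d\le3$, also when $\varepsilon=a/\lambda_c-1$ depends on time. We denote its exponents by $\beta_0<1$, $\nu_\parallel^0$ and $\nu_\perp^0$. We also assume that the critical density decays as a power $t^{-\alpha}$, as observed in [4,5].

Theorem 1 then gives not only $\beta=1$ but also the amplitude,

$$x_*\simeq\frac{p-p_c}{\Delta\,p_c(1-p_c)} .$$

For $d=1$, $\Delta=3$ and $p_c=0.1764$ [5], the predicted slope is $2.29$.

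A tumor grown from a finite seed has $x=0$ in the thermodynamic limit. It evolves exactly as the short-range model with $a=\lambda$. The spreading exponents $\beta'$, $\Theta$, $\delta$ and $z'$ therefore keep their DP values.

For a homogeneous initial state, Eq. (1) gives $\varepsilon\simeq\mu-\Delta x$. At criticality, $\varepsilon\propto-t^{-\alpha}$, and there are three cases.

- If $\alpha<1/\nu_\parallel^0$, the correlation time $|\varepsilon|^{-\nu_\parallel^0}$ is much shorter than $t$. The density then decays at the instantaneous subcritical rate, $-d\ln x/dt\propto t^{-\alpha\nu_\parallel^0}$. This gives a stretched exponential, contrary to the assumed power law.
- If $\alpha>1/\nu_\parallel^0$, the perturbation is irrelevant. The density then decays with the DP exponent $\beta_0/\nu_\parallel^0<1/\nu_\parallel^0$, again a contradiction.
- Only the marginal value $\alpha=1/\nu_\parallel^0$ remains.

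For $\mu>0$, this decay stops when $\Delta x\sim\mu$, that is, at $t\sim\mu^{-\nu_\parallel^0}$. Hence $\nu_\parallel$ is unchanged. For small $\Delta$, the initial DP decay lasts until $\Delta x\sim t^{-1/\nu_\parallel^0}$, at a time of order $\Delta^{-\nu_\parallel^0/(1-\beta_0)}$. For $d=1$ and $\Delta=0.1$ this is of order $10^2$, as seen in [4].

Since the perturbation is marginal, a cluster that survives to time $t$ has the usual DP mass $t^{(d\nu_\perp^0-\beta_0)/\nu_\parallel^0}$. Dividing $x(t)$ by this mass gives the number of clusters per site,

$$t^{-(d\nu_\perp^0+1-\beta_0)/\nu_\parallel^0}.$$

The number per DP correlation volume is $t^{-(1-\beta_0)/\nu_\parallel^0}$, so the clusters become dilute and interact only through (1). A lattice of side $L$ feels its size when about one cluster is left, which happens long before a single cluster spans it. Setting the number of clusters per site equal to $L^{-d}$ at $t\sim L^z$, we obtain

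$$\alpha=\frac1{\nu_\parallel^0},\qquad \nu_\parallel=\nu_\parallel^0,\qquad \nu_\perp=\nu_\perp^0+\frac{1-\beta_0}{d},\qquad z=\frac{\nu_\parallel}{\nu_\perp}.\tag{14}$$

Here $z$ and $\nu_\perp$ are the finite-size exponents measured in [5]. They describe the distance between clusters, whereas $z'$ describes the size of one cluster. In DP we have $\Theta+\delta=(d\nu_\perp^0-\beta_0)/\nu_\parallel^0$. So (14) implies $\Theta+\delta+\alpha=d/z$, the relation found empirically and left unexplained in [5].

The DP values [3] are $(\beta_0,\nu_\parallel^0,\nu_\perp^0)=(0.2765,\,1.7338,\,1.0969)$ for $d=1$ and $(0.583,\,1.295,\,0.733)$ for $d=2$. They give the following comparison, with no fitted parameter.

| | $\alpha$ | $z$ | $\nu_\perp$ | $\nu_\parallel$ |
|---|---|---|---|---|
| $d=1$, Eq. (14) | 0.577 | 0.952 | 1.820 | 1.734 |
| $d=1$, Ref. [5] | 0.58(1) | 0.94(2) | 1.80(5) | 1.75(5) |
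| $d=2$, Eq. (14) | 0.772 | 1.38 | 0.94 | 1.295 |
| $d=2$, Ref. [5] | 0.77(1) | 1.4(1) | 1.0(1) | 1.30(5) |

The same assumption settles the range $-1<\Delta<0$, also raised in [4]. The construction in Theorem 1 now gives steady states at $\lambda/a_c-1=-|\Delta|x+O(x^{1/\beta_0})$, which is negative for small $x$. Hence $\lambda_c<a_c$. Every steady state with cells has $a\ge a_c$, and therefore $x\ge(1-\lambda/a_c)/|\Delta|$. The density thus jumps at $\lambda_c$, even for $d=1$.

In conclusion, the anomalous criticality of the angiogenic model comes from the normalization of the nutrient supply, which holds the short-range dynamics close to its own threshold. We have proved the linear upper bound for every $\Delta>0$, and $\beta=1$ for $\Delta=\infty$ and for the model without storage. We have also proved the linear law (5) for the original model at large bias. At fixed finite $\Delta$ with storage, the matching lower bound remains conditional on $\beta_0\le1$, and the exponents (14) rest on DP scaling. Our theorems describe steady states and do not establish convergence to them. It would be interesting to prove $\beta_0\le1$ in the presence of storage, where monotonicity is lost.
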